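# A SHORT CONSTRUCTION OF INERTIAL MANIFOLDS ON THIN DOMAINS AROUND SPHERES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We consider dissipative reaction-diffusion equations on domains in $\mathbb R^\ell$ which collapse onto a $k$-dimensional sphere. Prizzi and Rybakowski proved that, if the volume $\mu$ of the normal sections varies slowly enough, then the limit operator has large spectral gaps and the equations have inertial manifolds converging in the $C^1$ sense. We give a simpler proof. The gaps come from the min-max principle and one integration by parts, with no smallness assumption on $\nabla\mu$. The manifolds, their smoothness and their convergence are obtained by the contraction principle in a single space, independent of the thickness of the domain.

## 1. INTRODUCTION

This paper concerns reaction-diffusion equations on thin domains $\Omega_\epsilon$ around a sphere of arbitrary dimension and codimension. Its aim is a short proof of the inertial manifold theorem of Prizzi and Rybakowski [13, Theorem 3.7 and Corollary 3.11]. The proof also removes one of their hypotheses.

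We first describe the problem. Let $1\le k<\ell$, $m:=\ell-k$ and $r>0$. Let $\mathbb S\subset\mathbb R^{k+1}\subset\mathbb R^\ell$ be the $k$-sphere of radius $r$ centered at $0$. Each point of its maximal tubular neighborhood $\mathcal U:=(\mathbb R^{k+1}\setminus\{0\})\times\mathbb R^{m-1}$ has a unique representation
$$x=((1+s_1/r)p,s_2,\dots,s_m),\qquad p\in\mathbb S,\quad s\in\mathbb R^m,\quad s_1>-r.$$
We identify $x$ with $(p,s)$ and put $\phi(x):=p$.

Let $\Omega$ be a bounded Lipschitz domain with $\operatorname{Cl}\Omega\subset\mathcal U$. *Throughout, each normal section $\Omega_p:=\{s\mid (p,s)\in\Omega\}$, $p\in\mathbb S$, is assumed nonempty and connected.* Its $m$-dimensional volume is denoted by $\mu(p)$.

For $\epsilon\in\,]0,1]$ put $\Omega_\epsilon:=\{(p,\epsilon s)\mid (p,s)\in\Omega\}$ and consider
$$u_t=\Delta u+G(u)\quad\text{in }\Omega_\epsilon \tag{1}$$
with Neumann boundary conditions. Here $G\in C^1(\mathbb R)$ satisfies
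$$\limsup_{|y|\to\infty}G(y)/y<0,\qquad |G'(y)|\le C(1+|y|^\beta),$$
where $\beta\ge0$ and $(\ell-2)\beta<2$.

Put $\rho_\epsilon:=1+\epsilon s_1/r$. Under $(p,s)\mapsto(p,\epsilon s)$ the Euclidean metric pulls back to $\rho_\epsilon^2\,dp^2+\epsilon^2ds^2$. After division by $\epsilon^m$, the Dirichlet form and the $L^2$ product of $\Omega_\epsilon$ therefore become
$$\begin{aligned}a_\epsilon(u,v)&:=\int_\Omega\big(\rho_\epsilon^{-2}\,\nabla_pu\cdot\nabla_pv+\epsilon^{-2}\,\nabla_su\cdot\nabla_sv\big)\rho_\epsilon^k\,dp\,ds,\\ b_\epsilon(u,v)&:=\int_\Omega uv\,\rho_\epsilon^k\,dp\,ds.\end{aligned}$$
The phase space is $H_\epsilon:=H^1(\Omega)$ for $\epsilon>0$. For $\epsilon=0$ we define $b_0$ by the same formula and set
$$H_0=H^1_s(\Omega):=\{u\in H^1(\Omega)\mid\nabla_su=0\},\qquad a_0(u,v):=\int_\Omega\nabla_pu\cdot\nabla_pv\,dp\,ds.$$
These are the limit forms of [13]: in the notation used there, $J_0\,dx=dp\,ds$ and $S_0^T\nabla u=\nabla_pu$.

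Let $A_\epsilon$ be the self-adjoint operator generated by $(a_\epsilon,b_\epsilon)$. It acts in $L^2(\Omega)$ if $\epsilon>0$, and in the $L^2$-closure $L^2_s(\Omega)$ of $H_0$ if $\epsilon=0$. With $\hat G(u):=G\circ u$, equation (1) and its limit read
$$\dot u+A_\epsilon u=\hat G(u),\qquad\epsilon\in[0,1]. \tag{2}$$
Equation (2) generates a semiflow $\pi_\epsilon$ on $H_\epsilon$ with a global attractor $\mathcal A_\epsilon$, see [11]. About $\mathcal A_\epsilon$ we use only that it is compact and invariant.

The theorem of [13] has two parts. The first is the gap condition
$$\limsup_{j\to\infty}\frac{\lambda^0_{j+1}-\lambda^0_j}{(\lambda_j^0)^{1/2}}>0 \tag{3}$$
for the eigenvalues of $A_0$. In [13] the domain of $A_0$ is identified by elliptic regularity, $A_0$ is treated as a nonsymmetric first order perturbation of the Laplacian, and intervals free of spectrum are located by resolvent estimates. This is done for $\mu\in C^1$ under the hypothesis $|\nabla\mu|/\mu\le1/(4r)^2$. We instead compare the *square roots* of the eigenvalues. These are min-max values of a seminorm, so the triangle inequality applies to them. No operator domain, resolvent estimate or smallness condition is needed.

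The second part is the passage from (3) to inertial manifolds. For this, [13] refers to the theorem for flat domains in [12], which extends work of Hale and Raugel [6], and leaves the adaptation to the reader. The contraction argument of [12] rests on a two-parameter renorming of $H_\epsilon$, following Brunovský and Tereščák [3]. We give a full proof, measuring trajectories in weighted $L^2$ in time and in $L^q$ in space. This norm does not depend on $\epsilon$, and the linear solution operator is small in it. Convergence of that operator need only be checked on functions $e^{\sigma t}h$, for which it is an elliptic statement. One dominated convergence argument then gives both smoothness and $C^1$ convergence.

Several ingredients are borrowed. The substitution $w=\mu^{1/2}v$ is the classical conjugation of a weighted Laplacian to a Schrödinger operator; see e.g. [7] for $C^2$ weights. The covering argument for Proposition 3.1 is that of [13], shortened by the global coordinates. Lemma 4.1 is the spectral convergence result of [11], which we reprove by the usual compactness argument. Cutting off $\hat G$ rather than $G$, and using interpolation to exploit (3), are ideas from [12]. Trapping by energy sublevel sets is standard. The Perron method in weighted $L^2$ spaces goes back to Miklavčič [10]; see also [9, 14], and [4] for a singularly perturbed problem. Differentiating a fixed point using only strongly continuous Gâteaux derivatives is familiar from stochastic evolution equations, see e.g. [5]. For quantitative estimates of the distance between inertial manifolds, which we do not pursue, see [2].

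## 2. PRELIMINARIES

Function spaces are taken over $\Omega$ unless otherwise indicated. The letters $c$ and $C$ denote positive constants independent of $\epsilon$.

Put $|u|_\epsilon^2:=a_\epsilon(u,u)+b_\epsilon(u,u)$. On $\Omega$ the functions $\rho_\epsilon$ lie between two positive constants and tend uniformly to $1$. Hence
$$|u|_{H^1}\le C|u|_\epsilon,\qquad|\nabla_su|_{L^2}\le C\epsilon|u|_\epsilon\qquad(u\in H_\epsilon). \tag{4}$$
For $u,v\in H_0$ we also have $|u|_\epsilon\le C|u|_0$ and $a_\epsilon(u,v)\to a_0(u,v)$. We write
$$u_\epsilon\Rightarrow u\quad\text{if } u\in H_0\text{ and }|u_\epsilon-u|_\epsilon\to0\text{ as }\epsilon\to0.$$
This convergence is preserved by linear combinations with convergent coefficients, and it allows passage to the limit in $a_\epsilon$ and $b_\epsilon$.

Increasing $\beta$ slightly if necessary, assume $\beta>0$, and put $q:=2(\beta+1)$. The imbedding $H^1\subset L^q$ is compact. By Ehrling's inequality and (4), for each $\eta>0$ there is a $C_\eta$ such that
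$$|u|_{L^q}^2\le\eta\,a_\epsilon(u,u)+C_\eta\,b_\epsilon(u,u)\qquad(\epsilon\in[0,1],\ u\in H_\epsilon). \tag{5}$$
Let $F(y):=\int_0^yG$. By the elementary theory of Nemitski operators [1, Chapter 1], the maps $\hat G\colon L^q\to L^2$ and $\hat F\colon L^q\to L^1$ are $C^1$. They and their derivatives are bounded on bounded sets.

Let $\lambda_1^\epsilon\le\lambda_2^\epsilon\le\dots$ be the eigenvalues of $A_\epsilon$, with $b_\epsilon$-orthonormal eigenfunctions $e_j^\epsilon$. By a *solution* of $\dot u+A_\epsilon u=f$ we mean a continuous $H_\epsilon$-valued function whose coefficients $u_j:=b_\epsilon(u,e_j^\epsilon)$ are locally absolutely continuous and satisfy
$$\dot u_j+\lambda_j^\epsilon u_j=f_j:=b_\epsilon(f,e_j^\epsilon)\qquad(j\in\mathbb N). \tag{6}$$
This is the variation of constants formula in coordinates. It makes sense for $L^2$-valued $f$ also when $\epsilon=0$.

We use the following basic facts from [8, Chapter 3]. If the nonlinearity is locally Lipschitzian from $H_\epsilon$ to its $L^2$-closure, the initial value problem is uniquely solvable locally. It is solvable for all $t\geq0$ if the nonlinearity is globally Lipschitzian. On open time intervals, solutions are strong solutions and are $C^1$ with values in $H_\epsilon$. In particular the energy
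$$\Psi_\epsilon(u):=\tfrac12a_\epsilon(u,u)-b_\epsilon(\hat F(u),1)$$
satisfies, along solutions of (2),
$$\frac d{dt}\Psi_\epsilon(u)=-b_\epsilon(\dot u,\dot u). \tag{7}$$

## 3. THE MAIN RESULTS

We state the results here and prove them in Section 4. The first one identifies the limit problem.

**Proposition 3.1.** *We have $H_0=\{v\circ\phi\mid v\in H^1(\mathbb S)\}$. For $u=v\circ\phi\in H_0$,*
$$a_0(u,u)=\int_{\mathbb S}\mu|\nabla v|^2\,dp,\qquad b_0(u,u)=\int_{\mathbb S}\mu v^2\,dp.$$

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $-\Delta_{\mathbb S}$, repeated according to multiplicity.

**Theorem 3.2.** *If $\mu\in C^1(\mathbb S)$, then $(\lambda_j^0)^{1/2}-\lambda_j^{1/2}\to0$ as $j\to\infty$, and*
$$\limsup_{j\to\infty}\frac{\lambda^0_{j+1}-\lambda^0_j}{(\lambda_j^0)^{1/2}}=\frac2r.$$

The next statement requires coordinates. Given $\nu\in\mathbb N$, let $P_\epsilon$ be the $b_\epsilon$-orthogonal projection of $L^2$ onto $X_\epsilon:=\operatorname{span}\{e_1^\epsilon,\dots,e_\nu^\epsilon\}$. A *convergent frame* is a choice, for all small $\epsilon\ge0$, of a $b_\epsilon$-orthonormal basis $w_1^\epsilon,\dots,w_\nu^\epsilon$ of $X_\epsilon$ such that $w_j^\epsilon\Rightarrow w_j^0$. For such a frame, set $E_\epsilon\xi:=\sum_j\xi_jw_j^\epsilon$, $\xi\in\mathbb R^\nu$.

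**Theorem 3.3.** *Assume (3). Then there are a bounded open set $U\subset H^1$, a globally Lipschitzian map $g\in C^1(H^1\to L^2)$ equal to $\hat G$ on $U$, and a $\nu\in\mathbb N$ for which convergent frames exist, with the following property. For every convergent frame there are an $\epsilon_0>0$, an open set $V\subset\mathbb R^\nu$ and maps $\Lambda_\epsilon\in C^1(\mathbb R^\nu\to H_\epsilon)$, $\epsilon\in[0,\epsilon_0[$, such that:*

1. *$P_\epsilon\circ\Lambda_\epsilon=E_\epsilon$, and $\mathcal I_\epsilon:=\Lambda_\epsilon(\mathbb R^\nu)$ is a $C^1$-manifold invariant under*
$$\dot u+A_\epsilon u=g(u). \tag{8}$$
*On $\mathcal I_\epsilon$ this equation reduces to*
$$\dot\xi=v_\epsilon(\xi):=E_\epsilon^{-1}\big(-A_\epsilon E_\epsilon\xi+P_\epsilon g(\Lambda_\epsilon(\xi))\big).$$
2. *$\mathcal A_\epsilon\subset\Lambda_\epsilon(V)\subset U$, and $\Lambda_\epsilon(V)$ is positively invariant under $\pi_\epsilon$.*
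3. *If $\epsilon_n\to0^+$ and $\xi_n\to\xi$, then for $j=1,\dots,\nu$*
$$\Lambda_{\epsilon_n}(\xi_n)\Rightarrow\Lambda_0(\xi),\qquad\partial_j\Lambda_{\epsilon_n}(\xi_n)\Rightarrow\partial_j\Lambda_0(\xi),$$
$$v_{\epsilon_n}(\xi_n)\to v_0(\xi),\qquad\partial_jv_{\epsilon_n}(\xi_n)\to\partial_jv_0(\xi).$$

**Remark 3.4.** In [13] the $w_j^\epsilon$ are eigenfunctions. They cannot be chosen arbitrarily, since assertions 1 and 3, together with Lemma 4.1 below, force $w_j^\epsilon\Rightarrow w_j^0$. Thus Theorem 3.3 covers every choice for which the conclusion can hold. Moreover, by Lemma 4.1, any choice of eigenfunctions converges along a subsequence of any sequence $\epsilon_n\to0^+$. The proof applies unchanged when $\epsilon$ is restricted to such a subsequence and $0$.

The two theorems together give Corollary 3.11 of [13] without its bound on $|\nabla\mu|/\mu$:

**Corollary 3.5.** *If $\mu\in C^1(\mathbb S)$, then all conclusions of Theorem 3.3 hold.* □

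## 4. THE PROOFS

*Proof of Proposition 3.1.* The inclusion $\supset$ and the two formulas follow from Fubini's theorem.

Let $u\in H_0$. Write $\Omega$ as a countable union of boxes $O_i\times B_i$, with $O_i$ open in $\mathbb S$ and $B_i$ an open ball in $\mathbb R^m$. Let $v_i(p)$ be the mean of $u(p,\cdot)$ over $B_i$. Then $v_i\in H^1(O_i)$, and $u=v_i\circ\phi$ a.e. in the box because $\nabla_su=0$. If two boxes meet, then $v_i=v_j$ a.e. in $O_i\cap O_j$.

For $p$ outside these countably many null sets, the function on $\Omega_p$ which equals $v_i(p)$ on $B_i$ whenever $p\in O_i$ is well defined and locally constant. As $\Omega_p$ is connected, it is a constant $v(p)$. Thus $v=v_i$ a.e. in $O_i$ and $u=v\circ\phi$ a.e. Finitely many $O_i$ cover $\mathbb S$, so $v\in H^1(\mathbb S)$. □

*Proof of Theorem 3.2.* For a bounded tangent vector field $Y$ on $\mathbb S$ put
$$\kappa_j(Y):=\inf_{\substack{\mathcal W\subset H^1(\mathbb S)\\ \dim\mathcal W=j}}\ \max_{\substack{w\in\mathcal W\\ |w|_{L^2(\mathbb S)}=1}}|\nabla w-wY|_{L^2(\mathbb S)}.$$
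Let $Y_\mu:=\nabla\mu/(2\mu)$. The map $v\mapsto w=\mu^{1/2}v$ is a linear bijection of $H^1(\mathbb S)$, and $\mu^{1/2}\nabla v=\nabla w-wY_\mu$. By the min-max principle and Proposition 3.1,
$$\kappa_j(0)=\lambda_j^{1/2},\qquad\kappa_j(Y_\mu)=(\lambda_j^0)^{1/2}.$$
The triangle inequality gives
$$|\kappa_j(Y_\mu)-\kappa_j(Y)|\le\sup|Y_\mu-Y|. \tag{9}$$
If $Y$ is of class $C^1$, integration by parts gives
$$\int_{\mathbb S}|\nabla w-wY|^2=\int_{\mathbb S}|\nabla w|^2+\int_{\mathbb S}(\operatorname{div}Y+|Y|^2)\,w^2.$$
So $\kappa_j(Y)^2-\kappa_j(0)^2$ is bounded in $j$, whence $\kappa_j(Y)-\kappa_j(0)\to0$. The continuous field $Y_\mu$ is a uniform limit of $C^1$ fields, so (9) proves the first assertion.

The distinct values of $\lambda_j^{1/2}$ are
$$\frac{\sqrt{n(n+k-1)}}r=\frac1r\Big(n+\frac{k-1}2\Big)+o(1),\qquad n=0,1,2,\dots$$
Hence the numbers $\kappa_j:=(\lambda_j^0)^{1/2}$ satisfy $\limsup(\kappa_{j+1}-\kappa_j)=1/r$ and $\kappa_{j+1}/\kappa_j\to1$. The quotient in the second assertion equals $(\kappa_{j+1}-\kappa_j)(1+\kappa_{j+1}/\kappa_j)$, so its upper limit is $2/r$. □

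If $\mu$ is merely Lipschitzian, (9) with $Y=0$ still yields (3), provided $\operatorname{ess\,sup}|\nabla\mu|/\mu<1/r$.

This completes the part of the theorem that is proved in [13] itself. The rest of the section proves what [13] takes from [11] and [12].

For $\sigma>0$ and $h\in L^2$, define $R_\epsilon^\sigma h\in H_\epsilon$ by
$$(a_\epsilon+\sigma b_\epsilon)(R^\sigma_\epsilon h,v)=b_\epsilon(h,v)\qquad(v\in H_\epsilon).$$

**Lemma 4.1.** *As $\epsilon\to0^+$, the following hold.*

1. *If $h_\epsilon\to h$ in $L^2$, then $R_\epsilon^\sigma h_\epsilon\Rightarrow R_0^\sigma h$.*
2. *$\lambda_j^\epsilon\to\lambda_j^0$ for all $j$. Every sequence $\epsilon_n\to0^+$ has a subsequence along which $e_j^\epsilon\Rightarrow e_j$ for all $j$, where the $e_j$ are $b_0$-orthonormal and $A_0e_j=\lambda_j^0e_j$.*
3. *If $\lambda_\nu^0<\lambda_{\nu+1}^0$, then $P_\epsilon h\Rightarrow P_0h$ for all $h\in L^2$, and convergent frames exist.*

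*Proof.* It suffices to prove each convergence along a subsequence of an arbitrary sequence.

1. Put $u_\epsilon:=R_\epsilon^\sigma h_\epsilon$ and $Q_\epsilon:=a_\epsilon+\sigma b_\epsilon$. Testing with $u_\epsilon$ shows that $|u_\epsilon|_\epsilon$ is bounded. By (4), a subsequence converges weakly in $H^1$ to some $u\in H_0$. For test functions in $H_0$ the term with $\epsilon^{-2}$ vanishes, and passing to the limit gives $u=R_0^\sigma h$. Then
$$Q_\epsilon(u_\epsilon-u,u_\epsilon-u)=b_\epsilon(h_\epsilon,u_\epsilon-2u)+Q_\epsilon(u,u)\to-b_0(h,u)+Q_0(u,u)=0.$$

2. The min-max principle, with trial space spanned by $e_1^0,\dots,e_j^0$, gives $\limsup\lambda_j^\epsilon\le\lambda_j^0$. By (4), along a diagonal subsequence, $\lambda_j^\epsilon\to\lambda_j'\le\lambda_j^0$ and $e_j^\epsilon\to e_j$ in $L^2$ for every $j$. Since $e_j^\epsilon=(1+\lambda_j^\epsilon)R_\epsilon^1e_j^\epsilon$, part 1 gives $e_j^\epsilon\Rightarrow e_j$ and $A_0e_j=\lambda_j'e_j$. The functions $e_1,\dots,e_j$ are orthonormal and have eigenvalues at most $\lambda'_j$. Hence $\lambda_j^0\le\lambda_j'$.

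3. The limits $e_1,\dots,e_\nu$ in part 2 now span $X_0$, so $P_\epsilon h\Rightarrow P_0h$. To obtain a convergent frame, apply the Gram–Schmidt process to $P_\epsilon e_1^0,\dots,P_\epsilon e_\nu^0$. □

Given $\gamma>0$ and $i\in\{2,q\}$, let $\mathbb X^i$ be the Banach space of measurable functions $u\colon\,]-\infty,0]\to L^i$ with
$$\|u\|_i^2:=\int_{-\infty}^0e^{2\gamma t}|u(t)|_{L^i}^2\,dt<\infty.$$
We write $\|\cdot\|$ for the corresponding norm of scalar functions. Given a convergent frame, let $M_\epsilon:=(a_\epsilon(w_i^\epsilon,w_j^\epsilon))_{i,j\le\nu}$ be the matrix of $A_\epsilon$ on $X_\epsilon$, and put $(Z_\epsilon\xi)(t):=E_\epsilon e^{-tM_\epsilon}\xi$. Note that
$$M_\epsilon\to M_0,\qquad E_\epsilon^{-1}P_\epsilon h=(b_\epsilon(h,w_j^\epsilon))_{j\le\nu}. \tag{10}$$

**Lemma 4.2.** *Assume (3) and let $\theta>0$. There are $\nu$ and $\gamma\in\,]\lambda_\nu^0,\lambda_{\nu+1}^0[$ and, for small $\epsilon\ge0$, linear maps $K_\epsilon\colon\mathbb X^2\to\mathbb X^q$ such that the following hold for every convergent frame, every $\xi\in\mathbb R^\nu$ and every $f\in\mathbb X^2$.*

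1. *$Z_\epsilon\xi+K_\epsilon f$ is the unique solution in $\mathbb X^q$ of $\dot u+A_\epsilon u=f$, $P_\epsilon u(0)=E_\epsilon\xi$.*
2. *$\|K_\epsilon f\|_q\le\theta\|f\|_2$ and $|(K_\epsilon f)(0)|_\epsilon\le C\|f\|_2$.*
3. *As $\epsilon\to0^+$, we have $Z_\epsilon\xi\to Z_0\xi$ and $K_\epsilon f\to K_0f$ in $\mathbb X^q$, and $(K_\epsilon f)(0)\Rightarrow(K_0f)(0)$.*

*Proof.* Put $\gamma:=(\lambda_\nu^0+\lambda_{\nu+1}^0)/2$ and $d:=(\lambda_{\nu+1}^0-\lambda_\nu^0)/3$. By (3) there is a sequence of indices $\nu$ along which $d\to\infty$ and $(\gamma+d)/d^2$ stays below a constant $C_0$. Take $\nu$ in this sequence. By Lemma 4.1, for small $\epsilon$ we have $\lambda_\nu^\epsilon\le\gamma-d$ and $\lambda_{\nu+1}^\epsilon\ge\gamma+d$. Consequently $\lambda_j^\epsilon/(\lambda_j^\epsilon-\gamma)^2\le C_0$ for all $j$.

Define $K_\epsilon f:=\sum_ju_je_j^\epsilon$, where
$$u_j(t):=\int_{t_j}^te^{-\lambda_j^\epsilon(t-\tau)}f_j(\tau)\,d\tau,\qquad t_j:=\begin{cases}0,&j\le\nu,\\-\infty,&j>\nu.\end{cases}$$
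These functions solve (6). Young's convolution inequality and the Cauchy–Schwarz inequality give, respectively,
$$\|u_j\|\le\frac{\|f_j\|}{|\lambda_j^\epsilon-\gamma|}\quad(j\ge1),\qquad\sup_{t\le0}e^{2\gamma t}u_j(t)^2\le\frac{\|f_j\|^2}{2(\lambda_j^\epsilon-\gamma)}\quad(j>\nu). \tag{11}$$
By (5) and the first estimate,
$$\|K_\epsilon f\|_q^2\le\sum_j\frac{\eta\lambda_j^\epsilon+C_\eta}{(\lambda_j^\epsilon-\gamma)^2}\|f_j\|^2\le C\Big(\eta C_0+\frac{C_\eta}{d^2}\Big)\|f\|_2^2,$$
with $C$ independent of $\eta$ and $\nu$. Choose first $\eta$ and then $\nu$ so that the right side is at most $\theta^2\|f\|_2^2$. From now on $\nu$ is fixed.

For $j>\nu$ we have $(1+\lambda_j^\epsilon)/(\lambda_j^\epsilon-\gamma)\le1+(1+\gamma)/d$. By the second estimate in (11), the series for $K_\epsilon f$ therefore converges in $H_\epsilon$ locally uniformly in $t$, and $|(K_\epsilon f)(0)|_\epsilon\le C\|f\|_2$. Also,
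$$|(Z_\epsilon\xi)(t)|_{L^q}\le Ce^{-(\gamma-d)t}|\xi|\qquad(t\le0),$$
so $Z_\epsilon\xi\in\mathbb X^q$. Uniqueness holds because $\|e^{-\lambda_j^\epsilon t}\|=\infty$ for $j>\nu$. This proves parts 1 and 2.

By (10) and dominated convergence, $Z_\epsilon\xi\to Z_0\xi$. In view of the uniform bounds in part 2, it suffices to prove the rest of part 3 for $f(t)=e^{\sigma t}h$ with $\sigma\in\{1,2,\dots\}$ and $h\in L^2$. Indeed, these functions span a dense subspace of $\mathbb X^2$, by the Weierstrass theorem in the variable $e^t$.

For such $f$ put $y_\epsilon:=R_\epsilon^\sigma h$. Then $e^{\sigma t}y_\epsilon$ is a solution in $\mathbb X^q$, so part 1 gives
$$K_\epsilon f=e^{\sigma t}y_\epsilon-Z_\epsilon E_\epsilon^{-1}P_\epsilon y_\epsilon,\qquad(K_\epsilon f)(0)=y_\epsilon-P_\epsilon y_\epsilon.$$
Since $y_\epsilon\Rightarrow y_0$ by Lemma 4.1, both expressions converge as claimed. □

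*Proof of Theorem 3.3.* We decrease $\epsilon_0$ finitely many times without comment.

*Step 1: the cut-off.* By dissipativity, both $F(y)$ and $yG(y)$ are at most $C-cy^2$. The first bound gives
$$\Psi_\epsilon(u)\ge c|u|_\epsilon^2-C. \tag{12}$$
An equilibrium of (2) satisfies $a_\epsilon(u,u)=b_\epsilon(\hat G(u),u)$, so the second bound gives $|u|_\epsilon\le C$. Hence there is a number $c_*$, independent of $\epsilon$, such that $\Psi_\epsilon\le c_*$ at all equilibria. A maximum point of $\Psi_\epsilon$ on $\mathcal A_\epsilon$ is an equilibrium, by (7) applied to a full solution in $\mathcal A_\epsilon$ through it. Thus $\Psi_\epsilon\le c_*$ on $\mathcal A_\epsilon$.

By (4) and (12), there is an open ball $U\subset H^1$ containing all the sets $\{\Psi_\epsilon\le c_*+1\}$. Choose a compactly supported $\chi\in C^1(\mathbb R)$ with $\chi(|u|_{L^q}^q)=1$ for $u\in U$, and define
$$g(u):=\chi(|u|_{L^q}^q)\,\hat G(u).$$
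Then $g\colon L^q\to L^2$ is bounded and of class $C^1$, and its derivative is bounded by some $N>0$. Like $\hat G$, it maps $H_0$ into $L^2_s(\Omega)$. Its restriction to $H^1$ has the required properties. Apply Lemma 4.2 with $\theta:=1/(2N)$. Convergent frames exist by Lemma 4.1; fix any one.

*Step 2: the manifold.* Acting pointwise in $t$, the map $g$ sends $\mathbb X^q$ to $\mathbb X^2$ with Lipschitz constant $N$. Hence
$$T_{\epsilon,\xi}(u):=Z_\epsilon\xi+K_\epsilon g(u)$$
is a contraction of $\mathbb X^q$ with constant $1/2$. Let $u_{\epsilon,\xi}$ be its fixed point and set
$$\Lambda_\epsilon(\xi):=u_{\epsilon,\xi}(0)=E_\epsilon\xi+(K_\epsilon g(u_{\epsilon,\xi}))(0). \tag{13}$$
By Lemma 4.2, $P_\epsilon\circ\Lambda_\epsilon=E_\epsilon$, and $\mathcal I_\epsilon$ is the set of values at $t=0$ of all solutions of (8) in $\mathbb X^q$.

Such a solution extends to all $t\in\mathbb R$, and its time translates again restrict to elements of $\mathbb X^q$. So $\mathcal I_\epsilon$ is invariant, and applying $E_\epsilon^{-1}P_\epsilon$ to (8) gives the reduced equation. Full solutions of (2) in $\mathcal A_\epsilon\subset U$ solve (8) and are bounded. Since $\gamma>0$, it follows that $\mathcal A_\epsilon\subset\mathcal I_\epsilon$.

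*Step 3: smoothness and convergence.* We use two properties of $g\colon\mathbb X^q\to\mathbb X^2$:

(a) for fixed $u,z\in\mathbb X^q$, $g(u+\delta z)=g(u)+\delta Dg(u)z+o(\delta)$ in $\mathbb X^2$ as $\delta\to0$;

(b) $(u,z)\mapsto Dg(u)z$ is continuous from $\mathbb X^q\times\mathbb X^q$ to $\mathbb X^2$.

Both follow by dominated convergence, with majorant $2N|z(t)|_{L^q}$. For (b), the bound on $Dg$ lets us keep $z$ fixed, and we pass to subsequences along which $u_n(t)$ converges for a.e. $t$.

We also use that the fixed point $x$ of a contraction $T$ of $\mathbb X^q$ with constant $1/2$ satisfies
$$\|x-y\|_q\le2\|T(y)-y\|_q\qquad(y\in\mathbb X^q). \tag{14}$$

Fix $\zeta\in\mathbb R^\nu$ and write $u:=u_{\epsilon,\xi}$. Let $z=z_{\epsilon,\xi}$ be the fixed point of
$$T'_{\epsilon,\xi}(z):=Z_\epsilon\zeta+K_\epsilon Dg(u_{\epsilon,\xi})z,$$
which is again a contraction with constant $1/2$. By (a),
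$$T_{\epsilon,\xi+\delta\zeta}(u+\delta z)-(u+\delta z)=K_\epsilon\big(g(u+\delta z)-g(u)-\delta Dg(u)z\big)=o(\delta).$$
So (14) gives $u_{\epsilon,\xi+\delta\zeta}=u+\delta z+o(\delta)$. By (13), (a), the Lipschitz continuity of $g$ and Lemma 4.2(2), $\Lambda_\epsilon$ has in $H_\epsilon$ the directional derivative
$$\partial_\zeta\Lambda_\epsilon(\xi)=E_\epsilon\zeta+(K_\epsilon Dg(u)z)(0). \tag{15}$$

Now let $(\epsilon_n,\xi_n)\to(\epsilon,\xi)$, where either $\epsilon_n=\epsilon$ for all $n$, or $\epsilon=0$. Put $u_n:=u_{\epsilon_n,\xi_n}$ and $z_n:=z_{\epsilon_n,\xi_n}$. By Lemma 4.2, $T_{\epsilon_n,\xi_n}(u)\to u$, so $u_n\to u$ by (14). By (b) and the same lemma, $T'_{\epsilon_n,\xi_n}(z)\to z$, so $z_n\to z$. Therefore
$$g(u_n)\to g(u),\qquad Dg(u_n)z_n\to Dg(u)z\qquad\text{in }\mathbb X^2.$$
Inserting this into (13) and (15), and using parts 2 and 3 of Lemma 4.2, we obtain
$$|\Lambda_{\epsilon_n}(\xi_n)-\Lambda_\epsilon(\xi)|_{\epsilon_n}+|\partial_\zeta\Lambda_{\epsilon_n}(\xi_n)-\partial_\zeta\Lambda_\epsilon(\xi)|_{\epsilon_n}\to0.$$
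For constant $\epsilon_n$ this says that $\Lambda_\epsilon$ has continuous partial derivatives. So $\mathcal I_\epsilon$ is a $C^1$ graph over $X_\epsilon$, and assertion 1 is proved. For $\epsilon=0$ it is the first line of assertion 3. The second line follows from (10) and the chain rule.

*Step 4: the set $V$.* Put
$$W_\epsilon:=\Psi_\epsilon\circ\Lambda_\epsilon\in C^1(\mathbb R^\nu),\qquad V:=\{W_0<c_*+1\}.$$
Since $|\xi|\le|\Lambda_\epsilon(\xi)|_\epsilon$, (12) shows that all the sets $\{W_\epsilon\le c_*+1\}$ lie in one compact ball. By assertion 3, $W_\epsilon\to W_0$, $v_\epsilon\to v_0$ and $\Lambda_\epsilon\to\Lambda_0$ (in $H^1$) uniformly on that ball. Moreover, $\Lambda_0(\operatorname{Cl}V)$ is a compact subset of $U$. Hence, for small $\epsilon$,
$$\mathcal A_\epsilon\subset\Lambda_\epsilon(\{W_\epsilon\le c_*\})\subset\Lambda_\epsilon(V)\subset U.$$

If $\xi\in\partial V$, then $\Lambda_0(\xi)$ has energy $c_*+1$, so it is not an equilibrium. It lies in the open set $U$, where (2) and (8) coincide. Thus (7) gives $\nabla W_0(\xi)\cdot v_0(\xi)<0$. By compactness,
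$$\nabla W_0\cdot v_\epsilon<0\quad\text{on }\partial V$$
for all small $\epsilon\ge0$.

A solution of $\dot\xi=v_\epsilon(\xi)$ starting in $V$ therefore never reaches $\partial V$, since at the first such time the derivative of $W_0(\xi(t))$ would be nonnegative. So $\Lambda_\epsilon(V)$ is positively invariant under (8). As it lies in $U$, it is also positively invariant under $\pi_\epsilon$. This proves assertion 2. □
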